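# A short proof of the Malamud–Schmüdgen theorem on infinitely many point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malamud and Schmüdgen proved that every self-adjoint realization of the Laplacian with sufficiently sparse point interactions in $\mathbb R^3$ is unitarily equivalent to the free Laplacian above an explicit energy. We give a short, self-contained proof under weaker hypotheses. It uses no description of the self-adjoint extensions. One elementary inequality for orthogonal projections gives both the absolute continuity and the spectral multiplicity.

## 1. Introduction

Let $X=\{x_j\}_{j\ge1}$ be a sequence of distinct points of $\mathbb R^3$. Let $H$ be the restriction of $-\Delta$ to
$$
\operatorname{dom}H=\{u\in W^{2,2}(\mathbb R^3): u(x_j)=0\text{ for all }j\}.
$$
Its self-adjoint extensions in $L^2(\mathbb R^3)$ are the Hamiltonians with point interactions, local or not, on $X$. The *part* of a self-adjoint operator $A$ in an interval $J$ is its restriction to the range of the spectral projection $E_A(J)$.

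The main result of Malamud and Schmüdgen [MS] is the following. We use the numbering of the arXiv version.

**Theorem 1** ([MS, Theorem 5.13]). *Suppose that*
$$
C_2:=\sum_{j\ne l}|x_j-x_l|^{-2}<\infty ,
$$
*where the sum is over ordered pairs. Let $A$ be any self-adjoint extension of $H$.*

*(i) The part of $A$ in $(C_2,\infty)$ is purely absolutely continuous and unitarily equivalent to the part of $-\Delta$ in $(C_2,\infty)$.*

*(ii) If, in addition, $X\subset\{0\}\times\mathbb R^2$, then the part of $A$ in $(0,\infty)$ is purely absolutely continuous and unitarily equivalent to $-\Delta$.*

Part (ii) is stated here in a stronger form than in [MS], where $X$ must satisfy all the conditions of [MS, Proposition 2.18]. These are that $x_j=(0,x_{j2},x_{j3})$, that the sequence $(x_{j3})$ is separated, and that it has upper density zero. We need only the first.

### Previous work

For finite $X$, see [AGHH] and Goloshchapova, Malamud and Zastavnyi [GMZ]. Later related work treats the boundedness and invertibility of matrices $(f(|x_j-x_l|))$ [GMO], and scattering for extensions with trace-class resolvent difference [A]. The only proof of the Malamud–Schmüdgen theorem that I know of is the original one. It has four stages:

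1. A Riesz basis of the defect space of $H$ is constructed (Theorem 3.8).
2. This yields a boundary triplet, which parametrizes the extensions. Its Weyl function is computed and shown to have norm limits on the positive axis (Propositions 5.2 and 5.3, and the proof of Theorem 5.13).
3. After reduction to the simple part of $H$, Lemma 5.12 is applied. It rests on generalized boundary triplets and on the Weyl-function criteria of [BMN] for singular spectrum and of [MN] for multiplicity.
4. Part (ii) also uses Beurling's theorem on nonharmonic Fourier series.

### What is new

The proof below needs none of these four stages. It compares the resolvent of $A$ directly with the free resolvent. The two agree on $\operatorname{ran}(H-z)$, and we show that a test function lies within $O(\sqrt{\operatorname{Im}z})$ of this subspace. This gives absolute continuity. The multiplicity comes from an explicit reducing subspace on which $A=-\Delta$.

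The argument proves a more general criterion. Let $\sigma$ be the normalized surface measure on the unit sphere $S^2$, and put $e_y(\omega)=e^{-iy\cdot\omega}$. These are unit vectors of $L^2(\sigma)$, and
$$
\langle e_x,e_y\rangle=\frac12\int_{-1}^1e^{it|x-y|}\,dt=\frac{\sin|x-y|}{|x-y|}. \tag{1}
$$
For $k>0$ and a finitely supported sequence $a\in\ell^2$, put
$$
T_ka=\sum_j a_je_{kx_j}\in L^2(\sigma).
$$

**Theorem 2.** *Let $\kappa\ge0$ and $J=(\kappa^2,\infty)$. Suppose that*

*(a) $\sum_j(1+|x_j|)^{-2}<\infty$;*

*(b) for each compact $I\subset(\kappa,\infty)$ there is $c>0$ such that $\|T_ka\|^2\ge c\|a\|^2$ for all $k\in I$ and all finitely supported $a$.*

*Then the part in $J$ of every self-adjoint extension $A$ of $H$ is purely absolutely continuous and unitarily equivalent to the part of $-\Delta$ in $J$.*

The relevance of the Gram matrix (1) to point interactions was recognized in [GMZ, MS]. Section 2 proves Theorem 2, and Section 3 deduces Theorem 1. The only tools are the Fourier transform, the Fredholm alternative, and the spectral theorem with multiplicity.

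## 2. Proof of Theorem 2

Inner products are linear in the first argument, and $\hat h$ is the unitary Fourier transform of $h$. For nonreal $z$ write $R(z)=(A-z)^{-1}$ and $R_0(z)=(-\Delta-z)^{-1}$. We use two observations.

First, for $h\in L^2(\mathbb R^3)$,
$$
R_0(z)h\text{ vanishes on }X\quad\Longrightarrow\quad R(z)h=R_0(z)h. \tag{2}
$$
Indeed, $u=R_0(z)h$ then lies in $\operatorname{dom}H$, so $(A-z)u=h$.

Second, suppose that vectors $v_j$ in a Hilbert space satisfy $\|\sum a_jv_j\|^2\ge m\|a\|^2$ for all finitely supported $a$, with $m>0$. Then the orthogonal projection $P$ onto their closed span satisfies
$$
\|Ph\|^2\le\frac1m\sum_j|\langle h,v_j\rangle|^2. \tag{3}
$$
This follows from Cauchy–Schwarz: $\|Ph\|$ is the supremum of $|\langle h,\sum a_jv_j\rangle|$ over finite sums of norm one, and these have $\|a\|^2\le1/m$.

### Step 1. Absolute continuity

Fix $f\in C_c^\infty(\mathbb R^3)$ and $[\alpha,\beta]\subset J$. Let $z=\lambda+i\varepsilon$ with $\lambda\in[\alpha,\beta]$ and $0<\varepsilon\le1$. The positive constants below do not depend on $z$.

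The kernel $e^{i\sqrt z|x-y|}/(4\pi|x-y|)$ of $R_0(z)$ has modulus at most $1/(4\pi|x-y|)$. Hence $|(R_0(z)f)(x)|\le C/(1+|x|)$. Together with (a), this gives
$$
\sum_j|(R_0(z)f)(x_j)|^2\le C,\qquad
\varepsilon\|R_0(z)f\|^2=\operatorname{Im}\langle R_0(z)f,f\rangle\le C. \tag{4}
$$

By Fourier inversion, for every $h\in L^2(\mathbb R^3)$,
$$
(R_0(z)h)(x_j)=\langle h,g_j\rangle,\qquad\text{where}\quad
\hat g_j(\xi)=(2\pi)^{-3/2}\frac{e^{-ix_j\cdot\xi}}{|\xi|^2-\bar z}. \tag{5}
$$
Plancherel's theorem in polar coordinates gives
$$
\Big\|\sum_ja_jg_j\Big\|^2=\frac1{2\pi^2}\int_0^\infty\frac{\|T_ka\|^2}{|k^2-z|^2}\,k^2\,dk\ \ge\ \frac{c'}{\varepsilon}\|a\|^2 .
$$
For the inequality, keep only the range $\lambda\le k^2\le\lambda+\varepsilon$. There (b) applies, $|k^2-z|^2\le2\varepsilon^2$, and $\int k^2\,dk\ge\varepsilon\sqrt\alpha/2$.

Let $P$ be the projection onto the closed span of the $g_j$. By (3), (4) and (5),
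$$
\|Pf\|^2\le C\varepsilon .
$$
By (5) and (2), the two resolvents agree on $f-Pf$. Both have norm at most $1/\varepsilon$, so
$$
\|R(z)f\|\le\|R_0(z)f\|+\frac2\varepsilon\|Pf\|\le C\varepsilon^{-1/2}.
$$
The spectral measure $\mu_f=\langle E_A(\cdot)f,f\rangle$ therefore satisfies
$$
\mu_f([\lambda-\varepsilon,\lambda+\varepsilon])\le2\varepsilon^2\int\frac{d\mu_f(t)}{|t-z|^2}=2\varepsilon^2\|R(z)f\|^2\le C\varepsilon .
$$
So $\mu_f$ is absolutely continuous on every $[\alpha,\beta]\subset J$. If $N\subset J$ is a Borel set of Lebesgue measure zero, then $E_A(N)$ vanishes on the dense set $C_c^\infty(\mathbb R^3)$, and hence $E_A(N)=0$. Thus the part of $A$ in $J$ is purely absolutely continuous.

### Step 2. The exponentials have infinite codimension

For $k>\kappa$, let $V_k\subset L^2(\sigma)$ be the closed span of the $e_{kx_j}$, and let $P_k$ be the projection onto it. We claim that $\dim V_k^\perp=\infty$. We test against $e_{ky}$ and average over $y$, a device used for Fourier frames in [ILLW, proof of Theorem 1.3].

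Consider the mean of $|y-x|^{-2}$ over the ball $|y|<r$. If $|x|\ge2r$, it is at most $4/|x|^2$. If $|x|<2r$, it is at most $9/r^2$, as one sees by integrating over $|y-x|<3r$. In both cases it is at most $81/(r+|x|)^2$.

By (a) and dominated convergence, the mean of $\sum_j|y-x_j|^{-2}$ tends to $0$ as $r\to\infty$. So there are points $y_n$ with $\sum_j|y_n-x_j|^{-2}\to0$, and necessarily $|y_n|\to\infty$. By (b), (3) and (1),
$$
\|P_ke_{ky_n}\|^2\le\frac1{ck^2}\sum_j|y_n-x_j|^{-2}\longrightarrow0 .
$$
If $V_k^\perp$ were finite-dimensional, the unit vectors $e_{ky_n}$ would therefore have a convergent subsequence. This is impossible, since by (1), $\langle e_{ky_m},e_{ky_n}\rangle\to0$ as $n\to\infty$ for each fixed $m$.

### Step 3. Unitary equivalence

The projections $P_k$ depend measurably on $k$, by Gram–Schmidt applied to the continuous functions $k\mapsto e_{kx_j}$. Let $\mathcal M$ be the closed subspace of those $h\in L^2(\mathbb R^3)$ for which the function $\omega\mapsto\hat h(k\omega)$ is zero for a.e. $k<\kappa$ and lies in $V_k^\perp$ for a.e. $k>\kappa$. This subspace reduces $-\Delta$, which acts on it as multiplication by $k^2$ in
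$$
\int_{(\kappa,\infty)}^\oplus V_k^\perp\,k^2\,dk .
$$
By Step 2, this operator has infinite multiplicity almost everywhere on $J$.

For $h\in\mathcal M$ and nonreal $z$, formula (5) in polar coordinates reads
$$
(R_0(z)h)(x_j)=\sqrt{\frac2\pi}\int_0^\infty\frac{\langle\hat h(k\,\cdot),e_{kx_j}\rangle}{k^2-z}\,k^2\,dk=0 .
$$
By (2), $R(z)h=R_0(z)h\in\mathcal M$. Hence $\mathcal M$ also reduces $A$, and $A=-\Delta$ on $\mathcal M$.

An absolutely continuous self-adjoint operator on a separable Hilbert space is determined up to unitary equivalence by its multiplicity function $\mathbb R\to\{0,1,\dots,\infty\}$. This function is defined Lebesgue almost everywhere and is additive under direct sums [BS, Chapter 7].

The parts of $A$ and $-\Delta$ in $J$ are both absolutely continuous, and both contain $-\Delta|_{\mathcal M}$ as a direct summand. So both have multiplicity $\infty$ almost everywhere on $J$ and $0$ elsewhere. They are therefore unitarily equivalent. ∎

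## 3. Proof of Theorem 1

We check the hypotheses of Theorem 2. Condition (a) follows from $\sum_{j\ne1}|x_j-x_1|^{-2}\le C_2$ and $|x_j-x_1|\le(1+|x_1|)(1+|x_j|)$.

By (1),
$$
\|T_ka\|^2=\langle(1+K_k)a,a\rangle ,
$$
where the matrix $K_k$ has zero diagonal and off-diagonal entries $\sin(k|x_j-x_l|)/(k|x_j-x_l|)$. Its Hilbert–Schmidt norm is at most $\sqrt{C_2}/k$.

**Part (i).** We have $\|T_ka\|^2\ge(1-\sqrt{C_2}/k)\|a\|^2$. So (b) holds with $\kappa=\sqrt{C_2}$.

**Part (ii).** The operator $K_k$ is compact, and it is norm continuous in $k>0$ by dominated convergence. Thus $T_k$ extends boundedly to $\ell^2$, with $T_k^*T_k=1+K_k$, and its kernel is finite-dimensional.

It suffices to show that every $T_k$ is injective. Then the nonnegative operator $1+K_k$ is invertible by the Fredholm alternative, its inverse is continuous in $k$, and (b) holds with $\kappa=0$.

Write $x_j=(0,p_j)$ with $p_j\in\mathbb R^2$. As in [MS, Proposition 2.18], we project the sphere onto the unit disc by $\omega\mapsto(\omega_2,\omega_3)$. A subset of the disc is Lebesgue null exactly when its preimage is $\sigma$-null. The series for $T_ka$ converges in $L^2(\sigma)$, so for $a\in\ell^2$ we have:

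> $T_ka=0$ if and only if some subsequence of the partial sums of $\sum_ja_je^{-ip_j\cdot\xi}$ tends to $0$ for a.e. $\xi$ in the disc $|\xi|<k$.

Suppose that $T_ka=0$. Replacing $\xi$ by $\xi+\eta$ in this criterion shows that
$$
(a_je^{-ip_j\cdot\eta})_{j\ge1}\in\ker T_{k/2}\qquad\text{for all }|\eta|<k/2 .
$$
Expand these sequences in a basis of the finite-dimensional space $\ker T_{k/2}$. It follows that the functions $\eta\mapsto a_je^{-ip_j\cdot\eta}$, $j\ge1$, span a finite-dimensional space of functions on $|\eta|<k/2$.

Distinct exponentials are linearly independent on every disc, so only finitely many $a_j$ are nonzero. Then $\sum_j a_je^{-ip_j\cdot\xi}$ is a finite sum that vanishes on a disc, and the same linear independence gives $a=0$. ∎

## 4. Two further consequences

These remarks are not needed for Theorem 1.

**1. Weaker sparseness conditions.** Let $D$ be the matrix with zero diagonal and off-diagonal entries $|x_j-x_l|^{-1}$. Instead of $C_2<\infty$, assume only that $D$ is bounded on $\ell^2$. Its first column lies in $\ell^2$, which gives (a). The entries of $K_k$ are dominated in modulus by those of $D/k$, so $\|K_k\|\le\|D\|/k$. Hence Theorem 1(i) holds with $C_2$ replaced by $\|D\|^2$, which never exceeds $C_2$.

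Suppose that $D$ is compact, and let $\Pi_n$ be the projection onto the first $n$ coordinates. The same domination gives
$$
\|K_k-\Pi_nK_k\Pi_n\|\le k^{-1}\|D-\Pi_nD\Pi_n\|\to0 .
$$
So $K_k$ is compact and norm continuous, and the proof of Theorem 1(ii) applies unchanged.

This also recovers the companion result [MS, Theorem 5.14]. Its hypothesis, read as in [MS, Corollary 2.24], is $\sup_j\sum_{l\ge p}D_{jl}\to0$ as $p\to\infty$. By Schur's test this makes $D$ compact, with $\|D\|\le C_1:=\sup_j\sum_lD_{jl}$, and the threshold in that theorem is $C_1^2$.

**2. In the original form of part (ii), the assumption $C_2<\infty$ is redundant.** Let $x_j=(0,p_j)$ with $p_j=(s_j,t_j)$, where $(t_j)$ is separated and has upper density zero. Separation gives (a). Beurling's theorem (see [MS, Proposition 2.16]) states that for such a sequence and every $\delta>0$ there is $c_\delta>0$ with
$$
\int_{-\delta}^\delta\Big|\sum_ja_je^{-it_j\tau}\Big|^2d\tau\ge c_\delta\|a\|^2
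$$
for all finitely supported $a$. The projection of $\sigma$ onto the unit disc has density $(2\pi)^{-1}(1-|v|^2)^{-1/2}\ge(2\pi)^{-1}$. For $k\ge2\delta$, Fubini's theorem therefore gives
$$
\|T_ka\|^2\ge\frac1{2\pi k^2}\int_{[-\delta,\delta]^2}\Big|\sum_ja_je^{-ip_j\cdot\xi}\Big|^2d\xi\ge\frac{\delta c_\delta}{\pi k^2}\|a\|^2 .
$$
This is essentially the estimate of [MS, Proposition 2.18], and Theorem 2 now applies with $\kappa=0$.
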